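\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\av}{av}

\begin{document}
\title[Largest condition numbers and smallest gaps]
{On the largest condition numbers and the smallest gaps for non-Hermitian random matrices with a source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\beg\section{Introduction}

in{abstract}
We consider an $N\times N$ matrix whose entries are independent, complex, and have a common smooth density, shifted by an arbitrary bounded source. We prove that the largest eigenvector self-overlaps, of order $N^{3/2}$, and the smallest eigenvalue gaps, of order $N^{-3/4}$, are produced by pairs of eigenvalues which converge in the bulk to an explicit marked Poisson process. The limit does not depend on the law of the entries. In the absence of a source this gives a Fr\'echet law for the worst eigenvalue condition number and a Weibull law for the smallest gap of the whole spectrum. The proof rests on an integration by parts formula for the $L$-deformed chiral ensemble with a source, used with $L=1$ and $L=2$.
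\end{abstract}

\maketitle

The sensitivity of the spectrum of a non-normal random matrix has been studied since the work of Chalker and Mehlig \cite{CM}. It governs the motion of eigenvalues under matrix diffusion \cite{Burda,BD}, enters the physics of open systems \cite{CXR}, and controls the cost of numerical diagonalization \cite{BKMS,BGKS}. For an eigenvalue $\lambda_i$ with unit left and right eigenvectors $l_i,r_i$, the two basic quantities are the self-overlap, which is the squared condition number, and the gap:
\[
O_i=|l_i^*r_i|^{-2},\qquad \Delta_i=\min_{j\ne i}|\lambda_i-\lambda_j|.
\]
For a typical eigenvalue of a complex Ginibre matrix, $O_i/N$ has an inverse gamma limit law \cite{BD,F}. Fyodorov, Grela and Strahov \cite{FGS} studied the chiral ensemble, deformed by a source and by a power $L$ of the determinant, which lies behind this law. The stability of the spectrum as a whole is decided by its worst eigenvalues, and here we use that ensemble to find their statistics.

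We study the $N\times N$ matrix
\begin{equation}\label{model}
X=\Omega+N^{-1/2}(\chi_{ab})_{a,b=1}^N .
\end{equation}
The source $\Omega$ is deterministic, has norm bounded uniformly in $N$, and converges in $*$-moments to an element $\mathfrak a$ of a tracial von Neumann algebra. The $\chi_{ab}$ are independent copies of a complex variable $\chi$ with all moments finite, $\E\chi=\E\chi^2=0$ and $\E|\chi|^2=1$. We assume that $\chi$ has a smooth density $q$ such that, for every multi-index $k$,
\begin{equation}\label{smooth}
|\partial^kq(x)|\le C_k(1+|x|)^{C_k}q(x).
\end{equation}

Let $\rho_*$ be the limiting eigenvalue density, and let $ND_*$ be the scale of a typical self-overlap. Both functions are given by \eqref{rhoD}. For $\Omega=0$ they are $\rho_*=1/\pi$ and $D_*=1-|z|^2$ on the unit disc. Attach to each eigenvalue the marks
\begin{equation}\label{marks}
\alpha_i=N^{3/2}D_*(\lambda_i)/O_i,\qquad \beta_i=\pi N^{3/2}\rho_*(\lambda_i)\Delta_i^2 .
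\end{equation}
Our main result, Theorem \ref{main}, says that the bulk eigenvalues with marks of order one come in pairs, and that the pairs converge to the Poisson process with intensity
\begin{equation}\label{intensity}
d\mathfrak L=\frac32\,\frac{\alpha^2\beta^2}{(\alpha+\beta)^4}\,\rho_*(z)\,d^2z\,d\alpha\,d\beta .
\end{equation}
For $\Omega=0$ we obtain, over the whole spectrum,
\begin{equation}\label{iidlaws}
\PP\Big(\max_iO_i\le xN^{3/2}\Big)\to e^{-1/(12x^2)},\qquad
\PP\Big(\min_i\Delta_i\ge xN^{-3/4}\Big)\to e^{-x^4/4}.
\end{equation}
We do not treat real entries, or laws which fail \eqref{smooth}.

Bourgade and Dubach \cite[Corollary 1.2]{BD} proved that the bulk overlaps of a Ginibre matrix are at most $N^{3/2+o(1)}$, and expected this exponent to be sharp. Chalker and Mehlig \cite{MC} attributed large overlaps to close pairs. For non-Gaussian entries there are lower and upper bounds on overlaps \cite{CEHS,EJ}, and Osman \cite{O} proved universality of the law of one typical overlap. To our knowledge no limit law for the largest overlap was available, even for the Ginibre ensemble. The smallest gaps were found by Shi and Jiang \cite{SJ} for complex Ginibre matrices and by Lopatto and Meeker \cite{LM} for real ones, using determinantal and Pfaffian formulae. For general entries polynomial lower bounds are known \cite{LO}. The second limit in \eqref{iidlaws} is the non-Hermitian counterpart of Bourgade's universality theorem for the smallest gaps of Wigner matrices with smooth entries \cite{B}. It concerns a scale far below the mean spacing $N^{-1/2}$, and so it does not follow from bulk universality \cite{MO}.

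We do not compute correlation functions. Instead we rotate the left eigenvector of $\lambda_i$ among the lowest singular vectors of $X-\lambda_i$. This changes $O_i$ completely and hardly affects the other close pairs. Integration by parts along the rotation gives identities of Stein type \cite{St}, both for the marks and for the Poisson process. The mixing of neighbouring eigenvectors is familiar from the Hermitian theory \cite{BY}. The use of the partial Schur decomposition in the presence of a source follows \cite{MO,O}, and non-Gaussian entries are reached by the reverse heat flow of \cite{EPRSY}.

The paper is arranged as follows. Section \ref{SecDensity} gives the conditional laws of a Gaussian matrix with a source at one of its eigenvalues, and Section \ref{SecRes} estimates resolvents under these laws. Sections \ref{SecOne} to \ref{SecPoisson} establish:
\begin{itemize}
\item the inverse gamma law for an arbitrary source, with a small relative error far into the tail, in Theorem \ref{gammalaw};
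\item the structure of a close pair in Propositions \ref{marklaw} and \ref{pairs};
\item the insensitivity of the other pairs to the rotation in Proposition \ref{influence};
\item the Poisson limit in Theorem \ref{main}.
\end{itemize}
The appendices contain the proof of a local law and the reduction to Gaussian noise.

\section{The joint density for an eigenvalue and its eigenvectors}\label{SecDensity}

The letter $G$ denotes a matrix of independent standard complex Gaussian variables. In Sections \ref{SecDensity} to \ref{SecInfluence} we work with the Gaussian model
\begin{equation}\label{gauss}
X=A+\sigma G,\qquad \sigma^2=t/N,\qquad N^{-\ka}\le t\le1,
\end{equation}
where $A$ is deterministic and $\|A\|\le C$. We set $\nu=10^{-3}$, and $\ka>0$ is a sufficiently small absolute constant. We write $f\lesssim g$ if $|f|\le N^{C\ka}g$ for large $N$ with an absolute constant $C$, and $f\approx g$ if $f-g\lesssim N^{-\nu}$. A quantity is \emph{negligible} if it is $O(N^{-p})$ for every $p$. An event holds \emph{overwhelmingly} if its complement has negligible probability, uniformly in the deterministic parameters. We put $\langle\,\cdot\,\rangle=N^{-1}\Tr$, and $\Pi_x=1-xx^*$ for a unit vector $x$.

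For a square matrix $M$ let $\eps=\eps(M)$ be the point at which
\[
U=\max_{x\ge0}\big[\langle\log(M^*M+x)\rangle-x/t\big]
\]
is attained, and let $h=(M^*M+\eps)^{-1}$, $\tilde h=(MM^*+\eps)^{-1}$. If $\eps>0$, then $t\langle h\rangle=1$, and we define
\begin{equation}\label{rhoD}
v=\frac{\sqrt\eps}{t},\qquad
\pi\rho=\eps\langle h\tilde h\rangle+\frac{|\langle h^2M^*\rangle|^2}{\langle h^2\rangle},\qquad
D=\frac{v^2}{\pi\rho}.
\end{equation}
For $M=A-z$ these are functions of $z$. Differentiation gives $\partial_z\partial_{\bar z}U=\pi\rho$ and $\partial_z\eps=\langle h^2M^*\rangle/\langle h^2\rangle$, so that $\eps$ is Lipschitz. The bulk and its enlargement are the bounded sets
\[
\B=\{z:\eps\ge N^{-\ka}\},\qquad \B'=\{z:\eps\ge N^{-\ka}/2\}.
\]
On $\B'$ the functions $U,v^{\pm1},\rho^{\pm1},D^{\pm1}$ and their derivatives up to order three are $\lesssim1$. If $M'$ is obtained from $A-z$ by deleting a row and a column in some orthonormal bases, then
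\begin{equation}\label{minor}
z\in\B\quad\Longrightarrow\quad\eps(M')\ge N^{-\ka}/2 .
\end{equation}
Indeed, $t\langle(M^*M+\eps/2)^{-1}\rangle\ge1+ct\eps$, and by interlacing the deletion changes the left side by $O(1/(N\eps))$.

\subsection{The deformed chiral ensemble}
For an $n\times n$ source $M$, let $\mathcal P^{(L)}$ be the law of $M+\sigma G$ reweighted by $|\det|^{2L}$.

\begin{prop}\label{transfer}
Let $\Phi$ be the maximum of $\varphi(y)=e^{-y}\det(M^*M+\sigma^2y)$ over $y\ge0$. For every integer $L\ge1$ and every event $\mathcal S$,
\begin{gather}
\Phi^L\le\E|\det(M+\sigma G)|^{2L}\le e^L(2n)^{L^2}\Phi^L,\label{moments}\\
\mathcal P^{(L)}(\mathcal S)\le e^L(2n)^{2L^2}\,\mathcal P^{(0)}(\mathcal S)^{1/2}.\label{dom}
\end{gather}
\end{prop}
\begin{proof}
Let $\triangle$ be the Vandermonde determinant. The formula for the normalizing constant in \cite[Section 3]{FGS} reads, after rescaling,
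\begin{equation}\label{duality}
\E|\det(M+\sigma G)|^{2L}=\frac{\int_{[0,\infty)^L}\triangle^2(y)\prod_k\varphi(y_k)\,dy}{\int_{[0,\infty)^L}\triangle^2(y)\prod_ke^{-y_k}\,dy}.
\end{equation}
We have $-1\le\varphi'/\varphi\le-1+n/y$. Hence $\varphi(y_*+y)\ge\Phi e^{-y}$, where $y_*$ is the maximizer, and $\varphi(y)\le\Phi e^{1-y/(2n)}$. Since $\triangle$ is translation invariant and homogeneous, \eqref{moments} follows. The Cauchy--Schwarz inequality then gives \eqref{dom}.
\end{proof}

\subsection{Conditional laws}
Let $z$ be a uniformly chosen eigenvalue of $X$, with unit eigenvectors $l,r$. Their phases play no role. Put
\[
Y=X-z,\qquad \omega=l^*r,\qquad P=rl^*/\omega,\qquad O=|\omega|^{-2}=\|P\|^2 .
\]
A subscript $i$ or $j$ refers to the same objects for $\lambda_i$ or $\lambda_j$. Let $Y^+$ be the Moore--Penrose inverse of $Y$, and let $Y''$ be $Y$ regarded as a map $r^\perp\to l^\perp$. With respect to $\C r\oplus r^\perp$ write
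\[
Y=\begin{pmatrix}0&w^*\\0&Y'\end{pmatrix}.
\]

\begin{prop}\label{palm}
\textbf{(A)} Given $(z,r)$, the matrix $Z=Y|_{r^\perp}$ has the law of $(A-z+\sigma G)|_{r^\perp}$ reweighted by $|\det Y'|^2=|\omega|^2\det(Z^*Z)$. In particular, $w$ is Gaussian and independent of $Y'$, and $Y'$ has law $\mathcal P^{(1)}$.\\
\textbf{(B)} Given $(z,r,l)$, the matrix $Y''$ has law $\mathcal P^{(2)}$. Here and in (A) the source is the corresponding compression of $A-z$.\\
\textbf{(C)} The joint density of $(z,r)$ is at most $N^3$ times the density at $r$ of $h^{1/2}g/\|h^{1/2}g\|$, where $g$ is a standard Gaussian vector and $h$ corresponds to $A-z$.
\end{prop}
\begin{proof}
One step of the Schur decomposition has Jacobian $|\det Y'|^2$, see \cite[Section 4]{MO}. This gives (A). With respect to $d^2z$ and the uniform probability measure on the sphere, it also gives the density
\begin{equation}\label{density}
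\frac{1}{\pi N!\,\sigma^{2N}}\,e^{-\|(A-z)r\|^2/\sigma^2}\,\E_0|\det Y'|^2,
\end{equation}
where $\E_0$ is the unweighted Gaussian expectation.

Describe an $n\times(n-1)$ matrix $Z$ by the unit normal $u$ to its range and the square matrix $Z_u$ which maps onto $u^\perp$. The Blaschke--Petkantschin formula is
\begin{equation}\label{BP}
dZ=\mathrm{const}\cdot|\det Z_u|^2\,dZ_u\,du .
\end{equation}
Together with (A) it gives (B).

The determinant of $A-z+\sigma G$ is affine in the entry in position $(r,r)$, with slope $\det Y'$. By \eqref{moments}, therefore, $\E_0|\det Y'|^2\le2eN\sigma^{-2}e^{-\eps/\sigma^2}/\det h$. Now use $\sigma^{-2N}e^{-x/\sigma^2}\le N!\,x^{-N}$ with $x=r^*h^{-1}r$. We find that \eqref{density} is at most $N^3(r^*h^{-1}r)^{-N}/\det h$. In polar coordinates one sees that $(r^*h^{-1}r)^{-N}/\det h$ is the density of the normalized Gaussian vector.
\end{proof}

\subsection{Bounds which hold everywhere in the spectrum}

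\begin{prop}\label{apriori}
The following bounds hold conditionally on any value of $(z,r)$.\\
\textbf{(A)} The probability that $O\ge x$ is at most $C(\sigma^2x)^{-2}$.\\
\textbf{(B)} For $k=1,2$ and $d\le\sigma$, the expected number of $k$-tuples of other eigenvalues within distance $d$ of $z$ is at most $C(d/\sigma)^{k(k+3)}$.
\end{prop}
\begin{proof}
(A) We have $O=1+\|w^*Y'^{-1}\|^2=1+\|w\|^2/|\xi|^2$, where $\xi$ is the component of the column $Y'w/\|w\|$ normal to $Y'(w^\perp)$. Given $w$ and $Y'|_{w^\perp}$, the density of $\xi$ is proportional to $|\xi|^2e^{-|\xi-\xi_0|^2/\sigma^2}$ for some $\xi_0$. It is therefore at most $|\xi|^2/(\pi\sigma^4)$. Since $\E\|w\|^4\le C$, the claim follows.

(B) Let $M$ be the source of $Y'$, and put $m(\zeta)=\E_0|\det(Y'-\zeta)|^2$. By \eqref{duality},
\[
m(\zeta)e^{-|\zeta|^2/\sigma^2}=\sigma^{-2}\int_{x\ge|\zeta|^2}e^{-x/\sigma^2}\det\big(M^*M-\bar\zeta M-\zeta M^*+x\big)\,dx .
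\]
This function is log-concave by Pr\'ekopa's theorem. Let $\av$ denote the mean over $|\zeta|=10\sigma$, and let $\mathcal N$ count the eigenvalues of $Y'$ in $|\zeta|\le5\sigma$. Jensen's formula, H\"older's inequality and log-concavity give, in turn,
\[
\E_0\big[4^{\mathcal N}|\det Y'|^2\big]\le\E_0\,e^{\av\log|\det(Y'-\zeta)|^2}\le e^{\av\log m}\le e^{100}m(0).
\]
Thus $\mathcal N$ has bounded moments under $\mathcal P^{(1)}$.

By $k$ further Schur steps, the $k$-point function of $Y'$ under $\mathcal P^{(1)}$ has the form
\[
|\triangle(0,\zeta_1,\dots,\zeta_k)|^2e^{-\sum|\zeta_a|^2/\sigma^2}f(\zeta),
\]
where $f$ is an integral of squared moduli of entire functions against a positive measure. So $f$ is subharmonic in each variable. On the polydisc $|\zeta_a|\le\sigma$ it is at most a constant times its mean over the annuli $2a\sigma\le|\zeta_a|\le(2a+1)\sigma$. On these annuli $|\triangle|^2\ge\sigma^{k(k+1)}$, so the mean is at most $C\sigma^{-k(k+3)}\E\mathcal N^k$. Integrate over $|\zeta_a|\le d$.
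\end{proof}

The next bounds involve the quantity
\[
Q=\big(1+\sigma^4\|l^*Y^+\|^4+\sigma^4\|Y^+r\|^4\big)^{1/4}.
\]

\begin{prop}\label{wegner}
Let $\E'$ be the expectation given $(z,r,l)$. Then $\E'Q^4\le2$, and for $z'\ne z$ and open $E\subset\C$,
\begin{equation}\label{weg}
\E'\|\Pi_r(X-z')^{-1}\Pi_l\|\le\frac{C\sqrt N}{\sigma},\qquad
\E'\Big[Q^4\sum_{\lambda_i\in E}\|\Pi_rP_i\Pi_l\|^2\Big]\le\frac{CN|E|}{\sigma^2}.
\end{equation}
\end{prop}
\begin{proof}
As above, $\|l^*Y^+\|\le1/|\xi|$, where $\xi$ is the normal component of one column of $Y''$. It is now a Gaussian variable reweighted by $|\xi|^4$, so $\E'|\xi|^{-4}\le1/(2\sigma^4)$. The same argument with a row applies to $Y^+r$.

Reweight the conditional law by $Q^4$. Fix a unit vector $x\perp r$ and condition on all columns except $Yx\in l^\perp$. This column is Gaussian, reweighted by $Q^4|\det Y''|^4$, which is a nonnegative polynomial of degree at most four in its real coordinates. The same is then true of each of its complex coordinates. By the equivalence of norms on such polynomials, each coordinate has density at most $C\sigma^{-2}$. If $n$ is normal to $(X-z')(x^\perp)$, then $x^*(X-z')^{-1}=n^*/(n^*(X-z')x)$. Hence
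\begin{equation}\label{smallball}
\E'\big[Q^4\,\mathbf 1\{\|x^*(X-z')^{-1}\Pi_l\|\ge y\}\big]\le C(\sigma y)^{-2}.
\end{equation}
Every matrix $B$ satisfies $\|B\|\le C\,\E\|g^*B\|$ for a standard Gaussian vector $g$. Taking $g\in r^\perp$ gives the first bound in \eqref{weg}.

For the second we argue as in \cite{BKMS}. Near $\lambda_i$, the set of $z'$ in \eqref{smallball} has area $(\pi\|x^*P_i\Pi_l\|^2+o(1))y^{-2}$ as $y\to\infty$. Integrate \eqref{smallball} over $E$, apply Fatou's lemma, and sum over an orthonormal basis of $r^\perp$.
\end{proof}

\section{Resolvents at an eigenvalue}\label{SecRes}

For a square or rectangular matrix $Z$ and $\eta>0$ put
\[
H_Z=(Z^*Z+\eta^2)^{-1},\qquad \tH_Z=(ZZ^*+\eta^2)^{-1},\qquad K_Z=Z^*\tH_Z,
\]
\[
\G_Z=\begin{pmatrix}-i\eta&Z\\Z^*&-i\eta\end{pmatrix}^{-1}=\begin{pmatrix}i\eta\tH_Z&K_Z^*\\K_Z&i\eta H_Z\end{pmatrix}.
\]
When no value of $\eta$ is indicated, it is $\eta_0=N^{-1+2\nu}$. If $W$ is square, $x$ is a unit vector and $Z=W|_{x^\perp}$, the Sherman--Morrison formula gives, for any $\eta$,
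\begin{equation}\label{SM}
\begin{gathered}
\tH_Z=\tH_W+\frac{K_W^*xx^*K_W}{\eta^2x^*H_Wx},\qquad
\tH_ZWx=\frac{K_W^*x}{\eta^2x^*H_Wx},\\
1+(Wx)^*\tH_ZWx=\frac1{\eta^2x^*H_Wx}.
\end{gathered}
\end{equation}
In the next two Propositions $M$ is a deterministic square matrix of size $N$ or $N-1$, and $W=M+\sigma G$.

\begin{prop}\label{locallaw}
For $\theta>0$ put $m=\theta\langle H_M(\theta)\rangle$ and $\eta=\theta-tm$, and assume that $N\eta m\ge N^{2\ka}$. For deterministic unit vectors $x,y$ we have overwhelmingly
\[
|\eta\langle H_W(\eta)\rangle-m|\le\frac{N^\ka}{N\eta},\qquad
|x^*(\G_W(\eta)-\G_M(\theta))y|\le\frac{CN^{\ka/2}}{\theta\sqrt{N\eta m}}.
\]
\end{prop}
\begin{proof}
See Appendix \ref{AppLaw}.
\end{proof}

\begin{prop}\label{null}
Assume that $\|M\|\le C$ and $\eps(M)\ge N^{-\ka}/2$. Let $x,y$ be deterministic unit vectors, and let $B$ be a deterministic matrix with $\|B\|\le C$. Put $Z=W|_{x^\perp}$ and let $u$ be a unit normal to its range. Then overwhelmingly
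\begin{gather}
1\lesssim\eta\,y^*\tH_Z(\eta)y\lesssim1\quad(N^{-1+10\ka}\le\eta\le1),\qquad u^*y\lesssim N^{-1/2},\label{null1}\\
\eta_0\langle H_Z\rangle\approx v,\qquad
\eta_0\,y^*\tH_Zy\approx\sqrt\eps\,y^*\tilde hy+\frac{|x^*hM^*y|^2}{\sqrt\eps\,x^*hx},\qquad
u^*BK_Zy\approx0 .\label{null2}
\end{gather}
\end{prop}
\begin{proof}
For $0<\eta\le1$ there is a unique $\theta\in(\sqrt\eps,C)$ with $\eta=\theta-tm$. Since $\eta/\theta=t(\theta^2-\eps)\langle hH_M(\theta)\rangle$, we have $\theta-\sqrt\eps\lesssim\eta$. The matrices $\theta H_M(\theta)$ and $\theta\tH_M(\theta)$ lie between $c\theta$ and $1/\theta$. So Proposition \ref{locallaw}, the first identity in \eqref{SM}, and a net in $\eta$ give the bounds on $y^*\tH_Zy$ in both lines. The trace is handled by interlacing. The bound on $u^*y$ follows from $|u^*y|^2\le\eta^2y^*\tH_Z(\eta)y$ at the smallest $\eta$.

For the last claim condition on $u$. By \eqref{BP} the matrix $Z_u$ has law $\mathcal P^{(1)}$. By \eqref{dom} we may replace it by the compression $x^\perp\to u^\perp$ of a copy of $W$ which is independent of $u$. The resolvent of this compression is
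\[
\G-\G T(T^*\G T)^{-1}T^*\G,\qquad \G=\G_W,\qquad T=\begin{pmatrix}u&0\\0&x\end{pmatrix}.
\]
We need its matrix element between $\mathsf a=(0,B^*u)$ and $\mathsf b=(y,0)$. Every matrix element of $\G$ occurring here is $\lesssim1$. Those in which $u$ appears exactly once are $\approx0$, by Proposition \ref{locallaw} and by \eqref{null1} applied to the finitely many deterministic vectors paired with $u$ in $\G_M(\theta)$. These are $\mathsf a^*\G\mathsf b$, the second entry of $\mathsf a^*\G T$, the first entry of $T^*\G\mathsf b$, and the off-diagonal entries of $T^*\G T$. The diagonal entries of $T^*\G T$ have modulus $\gtrsim1$. Thus every term contains a factor which is $\approx0$.
\end{proof}

We apply this twice at an eigenvalue $z\in\B$. With $x=\Pi_rl/\|\Pi_rl\|$, put
\[
\begin{array}{lll}
Z_0=Y|_{r^\perp},&y_0=r,&c_0=v/D,\\
Z_1=Y''|_{x^\perp},\quad&y_1=\Pi_lr,\quad&c_1=v/D,\\
Z_2=Z_1,&y_2=Yx,&c_2=D/v.
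\end{array}
\]
Let $u_k$ be the unit normal to the range of $Z_k$, so that $u_0=l$ and $u_1=u_2\in l^\perp$. Define
\[
s_k=Nv\,|u_k^*y_k|^2/c_k,\qquad S=1/s_0=O/(ND),\qquad \tau=l^*Y^+r .
\]
Since $x^*Y''^{-1}=u_1^*/(u_1^*y_2)$, we have
\begin{equation}\label{tau}
\|l^*Y^+\|^2=\frac{1-|\omega|^2}{|u_1^*y_2|^2},\qquad
|\tau|^2=(1-|\omega|^2)\frac{v^2}{D^2}\,\frac{s_1}{s_2}.
\end{equation}

\begin{prop}\label{event}
There is an overwhelming event $\mathcal E$ on which every eigenvalue $z\in\B$ satisfies the following, for $k=0,1,2$, all $\eta\in[\eta_0,1]$ and all $z'\in\B'$:
\begin{gather}
\begin{gathered}
\eta_0\langle H_{Z_k}\rangle\approx v,\qquad \eta_0\,y_k^*\tH_{Z_k}y_k\approx c_k,\\
\eta_0\,y_1^*\tH_{Z_1}y_2\approx0,\qquad u_k^*(A-z)K_{Z_k}y_k\approx0,
\end{gathered}\label{E1}\\
s_k\lesssim1,\qquad \eta\,y_k^*\tH_{Z_k}(\eta)y_k\lesssim1,\label{E2}\\
\eta^2\,r^*H_{X-z'}(\eta)r\le\big(1+N^{-C\ka}|z-z'|^2/\eta\big)^{-1}.\label{E3}
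\end{gather}
The adjoint statements, in which $X$ is replaced by $X^*$ and $l,r$ are exchanged, hold on $\mathcal E$ as well.
\end{prop}
\begin{proof}
It suffices to treat the uniformly chosen eigenvalue. Note that $v,\rho,D$ do not change when $M$ is replaced by $M^*$.

By Proposition \ref{palm}(A) and \eqref{dom}, Proposition \ref{null} applies to $Z_0$ given $(z,r)$, with both unit vectors equal to $r$. By Proposition \ref{palm}(C) and the concentration of Gaussian quadratic forms, overwhelmingly $r^*Br\approx t\langle hB\rangle$ for $B=h,\tilde h,hM^*$, where $M=A-z$. Hence
\[
\eta_0\,r^*\tH_{Z_0}r\approx t\sqrt\eps\,\langle h\tilde h\rangle+\frac{t|\langle h^2M^*\rangle|^2}{\sqrt\eps\,\langle h^2\rangle}=\frac vD .
\]
This proves \eqref{E1} and \eqref{E2} for $k=0$. We also obtain $l^*K_{Z_0}r\approx0$.

These estimates and their adjoints, together with $|\omega|^2/\eta_0\approx0$, give
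\[
\eta_0\,y_1^*\tH_{Y''}y_1\approx v/D,\qquad \eta_0\,x^*H_{Y''}x\approx v/D,\qquad x^*K_{Y''}y_1\approx0 .
\]
Now \eqref{SM} with $W=Y''$ gives the three quadratic forms of $\tH_{Z_1}$ in \eqref{E1}. For the remaining claims with $k=1,2$, condition on $(z,r,l)$ and use Proposition \ref{palm}(B) and \eqref{dom} to make $Y''$ Gaussian. Then $y_2$ is independent of $Z_1$ and overwhelmingly bounded, and Proposition \ref{null} applies by \eqref{minor}.

Finally, $(X-z')r=(z-z')r$. By the last identity in \eqref{SM}, the left side of \eqref{E3} is $(1+|z-z'|^2r^*\tH_Z(\eta)r)^{-1}$, where $Z=(X-z')|_{r^\perp}$. Apply the lower bound in \eqref{null1} with $M=A-z'$, on a net of points $z'$, and transfer it by \eqref{dom}.
\end{proof}

\section{The distribution of overlaps and gaps}\label{SecOne}

\subsection{Integration by parts}

\begin{prop}\label{ibp}
Let $Z$ have the law of an $n\times(n-1)$ matrix $M+\sigma G$ reweighted by $\det(Z^*Z)^L$, and let $u$ be the unit normal to its range. For a fixed vector $y$ put
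\[
V=K_Z\,yy^*uu^*,\qquad \D=\sum_{a,b}V_{ba}\frac{\partial}{\partial\bar Z_{ab}} .
\]
Then $\D(uu^*)=-\Pi_u\tH_Z\,yy^*uu^*$, and
\begin{equation}\label{ibpf}
\E\Big[\Big(|u^*y|^2\Tr H_Z-y^*\Pi_u\tH_Zy+\sigma^{-2}y^*uu^*MK_Zy\Big)\Psi+\D\Psi\Big]=0
\end{equation}
for every bounded $\Psi(Z)$ which is $C^1$ off a complex algebraic hypersurface and has $\D\Psi$ integrable.
\end{prop}
\begin{proof}
Vary $Z^*$ and keep $Z$ fixed. Since $uu^*=1-Z(Z^*Z)^{-1}Z^*$, we find
\[
\delta K_Z=\eta^2H_Z\,\delta Z^*\,\tH_Z,\qquad \delta(uu^*)=-Z(Z^*Z)^{-1}\,\delta Z^*\,uu^* .
\]
Taking $\delta Z^*=V$ gives the formula for $\D(uu^*)$. Since $u^*\tH_Z=\eta^{-2}u^*$, the same two relations give
\[
\sum_{a,b}\frac{\partial V_{ba}}{\partial\bar Z_{ab}}=|u^*y|^2\Tr H_Z-y^*\Pi_u\tH_Zy .
\]
As $VZ=0$, the operator $\D$ annihilates $\det(Z^*Z)$ and maps the Gaussian exponent to $\sigma^{-2}\Tr VM$. Now apply the divergence theorem. The singular set has real codimension at least two and $V\Psi$ is bounded, so there is no boundary term.
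\end{proof}

Let $\D_k$ be $\eta_0/c_k$ times the operator $\D$ associated with $(Z_k,y_k)$. For $k=0$ we keep $(z,r)$ fixed, and the weight of $Z_0$ is proportional to $s_0\det(Z_0^*Z_0)$. For $k=1,2$ we keep $(z,r,l,y_2)$ fixed, and the weight of $Z_1$ is proportional to $s_2^2\det(Z_1^*Z_1)^2$.

On $\mathcal E$, by \eqref{E1} and \eqref{E2}, the bracket multiplying $\Psi$ in \eqref{ibpf}, times $\eta_0/c_k$, is $\approx s_k-1$. Its last term contributes only $\lesssim\sqrt{\eta_0}$. Moreover $\D_k\log s_k\approx-1$, and $\D_1s_2$, $\D_2s_1$ are $\lesssim N^{-\nu}\sqrt{s_1s_2}$. Also $s_2^{-1/2}\lesssim Q$ by \eqref{tau}. Absorbing the factor $s_0$ or $s_2^2$ into the test function, we obtain
\begin{equation}\label{stein}
\E\big[\mathbf 1_{z\in\B}\big((s_k-m_k+e_k)\Psi+\D_k\Psi\big)\big]=0,\qquad (m_0,m_1,m_2)=(2,1,3).
\end{equation}
Here $\Psi=\Psi(X,z)$, and on $\mathcal E$ we have $e_0,e_2\lesssim N^{-\nu}$ and $e_1\lesssim N^{-\nu}Q$. No regularity of $\Psi$ is needed in the variables kept fixed. The $s_k$ and $e_k$ have polynomially bounded second moments, so the complement of $\mathcal E$ contributes a negligible amount.

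\subsection{The case $L=1$}
For a Borel set $E$ write $n_E=\E\#\{i:\lambda_i\in E\}$.

\begin{thm}\label{gammalaw}
Fix $c>0$. Uniformly in Borel sets $E\subset\B$ and in $c\le x\le N$, up to a negligible term,
\[
\E\#\{i:\lambda_i\in E,\ O_i\ge xND(\lambda_i)\}=\big(1+O(N^{-\nu/2})\big)\,n_E\int_x^\infty\frac{e^{-1/S}}{S^3}\,dS .
\]
\end{thm}
\begin{proof}
Let $\phi$ be continuous, supported in $[0,\delta]$ with $1/N\le\delta\le C$, and let $|\phi|\le1$. Put
\[
\bar\phi=\int_0^\infty\phi(s)se^{-s}ds,\qquad g(s)=\frac{e^s}{s^2}\int_s^\infty(\phi(y)-\bar\phi)\,ye^{-y}dy .
\]
Then $(s-2)g-sg'=\phi-\bar\phi$. The function $g$ is bounded, and equals $-\bar\phi(1+s)/s^2$ for $s\ge\delta$. So on $\mathcal E$, at $s=s_0$,
\[
|g|+|sg'|\lesssim\min(1,\delta S)^2 .
\]
By Proposition \ref{apriori}(A), the right side has expectation $\lesssim\delta^2$ given $z$. Let $f$ be supported in $\B$, and let $|f|\le1$ and $|\Psi|\le1$. Apply \eqref{stein} with $k=0$ to $f(z)g(s_0)\Psi$. Up to a negligible term,
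\begin{equation}\label{stein0}
\begin{split}
\E\sum_if(\lambda_i)\big(\phi(1/S_i)-\bar\phi\big)\Psi_i\lesssim{}&N^{-\nu}\delta^2\,\E\sum_i|f(\lambda_i)|\\
&+\E\sum_i|f(\lambda_i)\,g(1/S_i)\,\D_0\Psi_i| .
\end{split}
\end{equation}
Take $\Psi=1$ and $\delta=1/x$, and let $\phi$ increase to the indicator of $[0,\delta)$.
\end{proof}

\subsection{The case $L=2$}
Let $\Gamma$ be the law of two independent gamma variables of shapes $1$ and $3$. Its characteristic function is $\widehat\Gamma(\vartheta)=(1-i\vartheta_1)^{-1}(1-i\vartheta_2)^{-3}$, and $\Gamma(s_2\le ys_1)=(y/(1+y))^3$. We write $\mathbf s=(s_1,s_2)$.

\begin{prop}\label{marklaw}
There is an absolute constant $\nu'\in(0,\nu)$ with the following property. Let $\mathcal T$ be any event determined by $(z,r,l)$, contained in $\{z\in\B\}$, with $\PP(\mathcal T)\ge N^{-2}$. Then, uniformly in $y>0$,
\[
\PP(s_2\le ys_1\,|\,\mathcal T)=\Big(\frac y{1+y}\Big)^3+O(N^{-3\nu'}).
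\]
\end{prop}
\begin{proof}
Let $f=f(z,r,l)\in[0,1]$ vanish for $z\notin\B$, let $|\Psi|\le1$, and put $\mathcal L(\vartheta)=\E[f\Psi e^{i\vartheta\cdot\mathbf s}]$. For $k=1,2$,
\[
\partial_k\big[(1-i\vartheta_k)^{m_k}\mathcal L\big]=i(1-i\vartheta_k)^{m_k-1}\,\E\big[f\Psi e^{i\vartheta\cdot\mathbf s}(s_k-m_k-i\vartheta_ks_k)\big].
\]
Estimate the right side by \eqref{stein}, use $\E'Q\le2$, and integrate in $\vartheta_1$ and then in $\vartheta_2$. Up to a negligible term,
\begin{equation}\label{stein12}
\frac{\mathcal L(\vartheta)-\widehat\Gamma(\vartheta)\mathcal L(0)}{(1+|\vartheta|)^4}\lesssim N^{-\nu}\E f+\E\big[f(|\D_1\Psi|+|\D_2\Psi|)\big].
\end{equation}

Take $f=\mathbf 1_{\mathcal T}$ and $\Psi=1$. Convolve both $\Gamma$ and the conditional law of $\mathbf s$ with a Gaussian of width $\delta=N^{-\nu/20}$. By Fourier inversion the two densities differ by $\lesssim N^{-\nu}\delta^{-6}$. The first has negligible mass outside a disc of radius $1/\delta$, so their total variation distance is $O(\delta)$. The set $\{s_2\le ys_1\}$ is a half-plane, and a strip of width $\delta\log N$ has $\Gamma$-measure $O(\delta\log N)$. Hence we may take $\nu'=\nu/100$.
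\end{proof}

\subsection{Close pairs}
Until Section \ref{SecPoisson} the marks \eqref{marks} are defined with $D,\rho$ in place of $D_*,\rho_*$, so that $\alpha_i=\sqrt N/S_i$. Put $d_0=N^{-1/2-1/9}$. We call $\lambda_i\in\B$ \emph{paired} if exactly one other eigenvalue $\lambda_j$ lies within distance $2d_0$ of it, and
\[
\Delta_i\le d_0,\qquad \Big|\frac{O_j}{O_i}-1\Big|\le N^{-\nu},\qquad \Big|\frac{\beta_i}{\alpha_i}\,\frac{s_1}{s_2}-1\Big|\le N^{-\nu},
\]
where $s_1,s_2$ are those of $\lambda_i$.

\begin{prop}\label{pairs}
The expected number of eigenvalues $\lambda_i\in\B$ with $\alpha_i\le N^\nu$ which are not paired tends to zero.
\end{prop}
\begin{proof}
By Proposition \ref{apriori}(B), the expected number of eigenvalues with two others within distance $2d_0$ is $\lesssim N^{-1/9}$. We discard them, and we work on $\mathcal E$.

Let $\av$ be the mean over $|z'-z|=d_0$, and put $\mathcal R=(X-z')^{-1}$. By Proposition \ref{apriori}(A), the expected number of eigenvalues with $\alpha_i\le N^\nu$ is $\lesssim N^{2\nu}$. By \eqref{weg} and Markov's inequality, we may also discard those of them for which $\av\|\Pi_r\mathcal R\Pi_l\|>N^{21/20}$.

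Put $\kappa=N^{-C\ka}d_0^2/\eta_0<1$. By \eqref{E3}, every vector $y$ satisfies
\[
|r^*\mathcal Ry|^2\le r^*H_{X-z'}r\,\big(\|y\|^2+\eta_0^2\|\mathcal Ry\|^2\big)\le\frac{\eta_0^{-2}\|y\|^2+\|\mathcal Ry\|^2}{1+\kappa}.
\]
Hence $\|\mathcal Ry\|\le C\kappa^{-1/2}(\|\Pi_r\mathcal Ry\|+\|y\|/\eta_0)$. Together with the adjoint inequality this gives $\|\mathcal R\|\le C\kappa^{-1}(\|\Pi_r\mathcal R\Pi_l\|+1/\eta_0)$. Therefore
\[
d_0\av\|\mathcal R\|\le N^{0.7},\qquad\text{whereas}\qquad \|P\|=1/|\omega|\ge N^{0.74}.
\]
The sum of the spectral projections inside the circle is $\av[(z-z')\mathcal R]$. So there is a second eigenvalue $\lambda_j=z+\zeta$ inside, and $\|P+P_j\|\le N^{0.7}$. This gives the claim about $O_j$.

The reduced resolvent at $z$ is
\begin{equation}\label{reduced}
R=\sum_{\lambda_k\ne z}\frac{P_k}{\lambda_k-z}=(1-P)Y^+(1-P).
\end{equation}
Since $r^*Y^+=0$ and $Y^+l=0$, we have $r^*Rl=\tau/\omega^2$. Also $r^*Pl=1/\omega$ and $\av\mathcal R=R-P_j/\zeta$. It follows that $\zeta\tau/\omega^2=-1/\omega+O(N^{0.7})$, that is,
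\[
\zeta=-\frac\omega\tau\big(1+O(N^{-0.04})\big).
\]
The claim about $\beta_i$ now follows from \eqref{tau} and $v^2=\pi\rho D$.
\end{proof}

\begin{prop}\label{tight}
Fix $x>0$ and $y\ge0$. Uniformly in Borel sets $E\subset\B$, the expected number of $\lambda_i\in E$ for which one of $\alpha_i,\beta_i$ is at most $x$ and the other is at least $y$ does not exceed
\[
Cx^2\min(1,x/y)\,n_E/N+o(1).
\]
\end{prop}
\begin{proof}
First consider $\alpha_i\le N^{\nu'}$. We may assume that $\lambda_i$ is paired. By Theorem \ref{gammalaw}, for $x\le a\le2N^{\nu'}$ the expected number of $\lambda_i\in E$ with $\alpha_i\le a$ is at most $a^2n_E/N$, up to a negligible term. If $\alpha_i\le x$ and $\beta_i\ge y$, then $s_2/s_1\ge y/(2x)$. If $\alpha_i\in[a,2a]$ and $\beta_i\le x$, then $s_2/s_1\le2x/a$. By Proposition \ref{marklaw} these events have conditional probabilities at most $Cx/y$ and $C(x/a)^3$, up to $O(N^{-3\nu'})$. Summing over dyadic $a$ gives the stated bound.

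It remains to exclude $\beta_i\le x$ together with $\alpha_i>N^{\nu'}$. Let the chosen eigenvalue $z$ be the nearest neighbour of $\lambda_i$. Then $\zeta=\lambda_i-z$ is an eigenvalue of $Y'$ with $|\zeta|^2\lesssim N^{-3/2}$. Let $r'$ be its unit right eigenvector and $O'$ its self-overlap in $Y'$. The block form of $Y$ gives
\[
O_i=O'\big(1+|w^*r'|^2/|\zeta|^2\big).
\]
Overwhelmingly $O'\gtrsim N$ whenever $\lambda_i\in\B$. Indeed, for Gaussian $Y'$ this is the bound $s_0\lesssim1$ in dimension $N-1$, whose proof applies by \eqref{minor}, and it transfers by \eqref{dom}. So $\alpha_i>N^{\nu'}$ forces $|w^*r'|^2\lesssim N^{-1-\nu'}$. As $w$ is Gaussian and independent of $Y'$, this has conditional probability $\lesssim N^{-\nu'}$. By Proposition \ref{apriori}(B), the expected number of pairs with $|\zeta|^2\lesssim N^{-3/2}$ is $\lesssim1$.
\end{proof}

\section{The influence of one eigenvalue on the other pairs}\label{SecInfluence}

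Fix a constant $C_1$, and let $J$ be the set of $j$ with $\lambda_j\in\B$ and $1/C_1\le\alpha_j\le C_1$. A dot will denote the holomorphic derivative in a direction $\dot X$. We call $\Psi_i=\Psi(X,\lambda_i)\in[0,1]$ \emph{$d$-admissible} if it is smooth where the spectrum is simple and, in every direction with $\dot\lambda_i=0$,
\[
\dot\Psi_i\lesssim\max\big\{|\dot O_j|/O_j+N^{3/4}|\dot\lambda_j|:\ j\in J,\ |\lambda_j-\lambda_i|\ge d\big\}.
\]
Thus $\Psi_i$ may resolve the other close pairs on their own scale.

\begin{prop}\label{influence}
\textbf{(A)} Let $\Psi$ be $d_0$-admissible, and let $g$ be as in the proof of Theorem \ref{gammalaw} with $\delta=C_1N^{-1/2}$. Then $\E\sum_{\lambda_i\in\B}|g(1/S_i)\,\D_0\Psi_i|\to0$.\\
\textbf{(B)} Let $\Psi$ be $d$-admissible for a fixed $d>0$. Then $\E\sum_{i\in J}|\D_k\Psi_i|\to0$ for $k=1,2$.
\end{prop}
\begin{proof}
Let $(Z,u,y)=(Z_k,u_k,y_k)$ and $s_k$ belong to $\lambda_i$. Then $|\D_k\Psi_i|=|\dot\Psi_i|$ for the direction
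\[
\dot X=\gamma\,uq^*,\qquad q=\sqrt{\eta_0}\,K_Zy,\qquad \gamma=\sqrt{\eta_0}\,u^*y/c_k .
\]
First order perturbation theory gives $\dot\lambda_j=l_j^*\dot Xr_j/\omega_j$ and $\dot P_j=-R_j\dot XP_j-P_j\dot XR_j$. Hence $\dot O_j/O_j=-r_j^*R_j\dot Xr_j-l_j^*\dot XR_jl_j$. By \eqref{reduced},
\[
r^*R=\omega^{-2}\tau\,l^*-\omega^{-1}l^*Y^+,\qquad Rl=\omega^{-2}\tau\,r-\omega^{-1}Y^+r .
\]
In particular, $|\D_k\Psi_i|$ is always at most $N^C(1+\|X\|)^2\sum_jQ_j$. So the complement of $\mathcal E$ contributes a negligible amount, and we work on $\mathcal E$.

There $\|q\|\lesssim1$ and $\gamma\lesssim N^{\nu-1}\sqrt{s_k}$. For $j\in J$ we have $1/\omega_j\lesssim N^{3/4}$, and $\tau_j\lesssim Q_j$ by \eqref{tau} and \eqref{E2}. With $b=|l_j^*u|+|q^*r_j|$ it follows that
\begin{equation}\label{sens}
|\dot O_j|/O_j+N^{3/4}|\dot\lambda_j|\lesssim N^{\nu}\sqrt{s_k}\,Q_j\big(N^{1/4}b+N^{1/2}b^2\big).
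\end{equation}

\subsection*{Near orthogonality}
Put $d_{ij}=|\lambda_i-\lambda_j|$. We claim that $b\lesssim\sqrt{\eta_0}/d_{ij}$. The singular value decomposition gives, for any matrix $Z$ and any vectors $x,y$,
\begin{equation}\label{dyadic}
|x^*K_Zy|^2\le C\int_{\eta_0}^\infty x^*H_Z(\eta)x\,d\eta\int_{\eta_0}^\infty y^*\tH_Z(\eta)y\,d\eta .
\end{equation}
By \eqref{E3} for $\lambda_j$ at $z'=\lambda_i$, and by its adjoint, both $r_j^*H_{Y_i}(\eta)r_j$ and $l_j^*\tH_{Y_i}(\eta)l_j$ are $\lesssim1/(\eta d_{ij}^2)$ for $\eta_0\le\eta\le1$. Since $Z_k^*Z_k$ is a compression of $Y_i^*Y_i$, we have $H_{Z_k}\le H_{Y_i}$. So \eqref{dyadic} and \eqref{E2} give the claim for $q^*r_j$.

For $k=0$ we have $|l_j^*u|^2\le\eta_0^2\,l_j^*\tH_{Y_i}l_j$, which suffices. For $k=1,2$ we have $u^*Y_i=(u^*y_2)x^*$, with the vector $x$ used to define $Z_1$. Therefore
\[
u^*l_j=(u^*y_2)\,x^*K_{Y_i}l_j+\eta_0^2\,u^*\tH_{Y_i}l_j .
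\]
The first term is $\lesssim N^{-1/2}/d_{ij}$, by \eqref{dyadic} and by \eqref{E2} and its adjoint. The second is at most $\eta_0(l_j^*\tH_{Y_i}l_j)^{1/2}$ in modulus. This proves the claim.

Put $\ell=\sqrt Nd_{ij}$. Since also $b\lesssim1$, the right side of \eqref{sens} is
\begin{equation}\label{sens2}
\lesssim N^{3\nu}\sqrt{s_k}\,Q_j\Theta(\ell),\qquad \Theta(\ell)=\frac{N^{1/4}}{1+\ell}+\frac{N^{1/2}}{(1+\ell)^2}.
\end{equation}

\subsection*{Summation over eigenvalues}
By \eqref{E3} and its adjoint,
\[
\|\Pi_{r_j}P_i\Pi_{l_j}\|^2=O_i\big(1-|r_j^*r_i|^2\big)\big(1-|l_j^*l_i|^2\big)\gtrsim O_i\min(1,d_{ij}^2/\eta_0)^2 .
\]
Also $\E|J|\lesssim1$ by Proposition \ref{apriori}(A). So the second bound in \eqref{weg} gives
\begin{equation}\label{shell}
\E\Big[\mathbf 1_{\mathcal E}\sum_{j\in J}Q_j^4\sum_{\lambda_i\in\B,\ \ell\le\sqrt Nd_{ij}\le2\ell}S_i\Big]\lesssim N^{4\nu}(\ell^2+\ell^{-2}).
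\end{equation}
There are $O(\log N)$ dyadic values of $\ell$ between $N^{-1/9}$ and $C\sqrt N$.

(A) We have $|g(s_0)|\sqrt{s_0}\lesssim\min(N^{-1}S^{3/2},N^{-3/4}S)$. If $\ell\ge N^{7/16}$ and $Q_j\le N^{1/8}$, then $Q_j\Theta(\ell)\le2N^{-1/16}$. Since $\E\sum_{\lambda_i\in\B}S_i^{3/2}\lesssim N$ by Proposition \ref{apriori}(A), such $j$ contribute $\lesssim N^{3\nu-1/16}$.

For the other $j$ we replace the maximum by a sum. By \eqref{sens2} and \eqref{shell}, a dyadic shell contributes
\[
\lesssim N^{7\nu-3/4}(\ell^2+\ell^{-2})\Theta(\ell)\lesssim N^{7\nu}\big(N^{-1/36}+N^{-1/2}\ell\big).
\]
This is $\lesssim N^{7\nu-1/36}$ when $\ell\le N^{7/16}$. In the remaining shells only $Q_j>N^{1/8}$ occurs, and the inequality $Q_j\le N^{-3/8}Q_j^4$ gains a factor $N^{-3/8}$.

(B) Now $\Theta\le CN^{-1/4}$, and $S_i\ge\sqrt N/C_1$ for $i\in J$. Use
\[
\max_jQ_j\le N^{1/8}+N^{-3/8}\sum_jQ_j^4
\]
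together with \eqref{shell}. The expectation is $\lesssim N^{7\nu-1/8}$.
\end{proof}

\section{Poisson asymptotics for the extreme overlaps and gaps}\label{SecPoisson}

We return to the model \eqref{model}. Define $\eps_*,\rho_*,D_*$ as in \eqref{rhoD}, with $t=1$, $M=\mathfrak a-z$, and the tracial state in place of $\langle\,\cdot\,\rangle$. Put
\[
\Lambda=\{z:\eps_*>0\}=\{z:\langle|\mathfrak a-z|^{-2}\rangle>1\}.
\]
We use the following known facts. The empirical eigenvalue distribution of $X$ converges in probability to the Brown measure of the sum of $\mathfrak a$ and a free circular element \cite{Sn,TV}. This measure is absolutely continuous and has support $\overline\Lambda$. On the bounded open set $\Lambda$ its density is $\rho_*$, see \cite[Theorem 4.2]{Z} and \cite[Theorem 7.10]{BYZ}.

\begin{thm}\label{main}
Let $X$ be given by \eqref{model}, and let $\alpha_i,\beta_i$ be given by \eqref{marks}.\\
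\textbf{(A)} The random measure
\[
\Xi_N=\frac12\sum_{\lambda_i\in\Lambda}\delta_{(\lambda_i,\alpha_i,\beta_i)}
\]
converges in law, in the vague topology on $\Lambda\times(0,\infty)^2$, to the Poisson process with intensity \eqref{intensity}.\\
\textbf{(B)} Let $E$ be a Borel set with $\overline E\subset\Lambda$ and $|\partial E|=0$. For every $x>0$,
\begin{align*}
\PP\Big(\max_{\lambda_i\in E}O_i\le xN^{3/2}\Big)&\to\exp\Big(-\frac1{4x^2}\int_{E\cap\Lambda}D_*^2\rho_*\,d^2z\Big),\\
\PP\Big(\min_{\lambda_i\in E}\Delta_i\ge xN^{-3/4}\Big)&\to\exp\Big(-\frac{\pi^2x^4}{4}\int_{E\cap\Lambda}\rho_*^3\,d^2z\Big).
\end{align*}
\textbf{(C)} These limits hold for $E=\C$ if $\Omega=0$, which gives \eqref{iidlaws}. They also hold for $E=\C$ and any source with $|\partial\Lambda|=0$ if $\chi$ is Gaussian.
\end{thm}

\begin{proof}
We first reduce to the Gaussian model. Let $\eps_\Omega,U_\Omega,\rho_\Omega,D_\Omega$ be the functions of Section \ref{SecDensity} for $M=\Omega-z$ and $t=1$. By polynomial approximation of resolvents, $\eps_\Omega,\rho_\Omega,D_\Omega$ converge to $\eps_*,\rho_*,D_*$ locally uniformly on $\Lambda$.

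\begin{prop}\label{reduction}
Let $t=N^{-\ka/6}$. There is a random matrix $A$, independent of $G$, such that the laws of $X$ and $A+\sigma G$ differ by $O(1/N)$ in total variation. With probability tending to one, $\|A\|\le C$, and every $z$ with $\eps_\Omega(z)\ge t^3$ satisfies
\[
z\in\B,\qquad |\rho/\rho_\Omega-1|+|D/D_\Omega-1|\le N^{-1/40}.
\]
\end{prop}
\begin{proof}
See Appendix \ref{AppRed}.
\end{proof}

We condition on $A$. After discarding a set of matrices $A$ of vanishing probability, we may assume that $X$ is the Gaussian model \eqref{gauss}, that the conclusions above hold, and that the empirical distribution still converges in probability. It then makes no difference whether the marks are defined by $\rho,D$ or by $\rho_*,D_*$. We use the former.

\subsection*{Test functions}
Fix an integer $p\ge2/\ka$. We use test functions $F$ which are $p$-th powers of nonnegative smooth functions with compact support. They are dense among nonnegative continuous functions with compact support. Cutoff functions are also taken to be $p$-th powers.

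Suppose that $\Psi=\exp(-\sum T^p)$, with at most $N^2$ terms $T\ge0$. By H\"older's inequality, $|\dot\Psi|\le pN^{2/p}\max|\dot T|$. This shows that the two exponentials defined below are admissible.

\subsection*{The process without the gaps}
Let $\Xi_N^\circ$ be the projection of $\Xi_N$ to the variables $(z,\alpha)$. The corresponding projection of \eqref{intensity} is $d\mathfrak L^\circ=\frac12\alpha\rho_*\,d^2z\,d\alpha$. Let $\psi$ be a cutoff equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then
\[
\Psi_i=\exp\Big(-\frac12\sum_jF(\lambda_j,\alpha_j)\,\psi\big(|\lambda_j-\lambda_i|/d_0\big)\Big)
\]
is $d_0$-admissible. Let $f\in C_c(\Lambda)$ and $\phi\in C_c(0,\infty)$. Apply \eqref{stein0} to $s\mapsto\phi(\sqrt Ns)$ and use Proposition \ref{influence}(A). For every $d_0$-admissible $\Psi$ we obtain
\begin{equation}\label{flux}
\E\sum_if(\lambda_i)\phi(\alpha_i)\Psi_i=\int\phi(\alpha)\alpha\,d\alpha\cdot\E\,\frac1N\sum_if(\lambda_i)\Psi_i+o(1).
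\end{equation}
In particular, $\E\,\Xi_N^\circ\to\mathfrak L^\circ$ vaguely.

For our choice of $\Psi$, we have $\Psi_i=e^{-\Xi_N^\circ(F)}$ unless $\lambda_i$ is within $2d_0$ of an eigenvalue counted by $F$. The expected number of such $i$ is bounded, by \eqref{flux} and Proposition \ref{apriori}(B) with $k=2$. This identifies the right side of \eqref{flux}. On the left side we may assume, by Proposition \ref{pairs}, that $\lambda_i$ is paired. Then $\psi$ removes exactly $\lambda_i$ and its partner, and
\[
\Psi_i=\exp\big(F(\lambda_i,\alpha_i)-\Xi_N^\circ(F)+o(1)\big).
\]
Approximating $Fe^{-F}$ by linear combinations of products $f\phi$, we find
\[
\E\big[\Xi_N^\circ(F)e^{-\Xi_N^\circ(F)}\big]=\mathfrak L^\circ(Fe^{-F})\,\E\,e^{-\Xi_N^\circ(F)}+o(1).
\]
Replace $F$ by $yF$ and integrate this differential equation over $0\le y\le1$. The result is
\[
\E\,e^{-\Xi_N^\circ(F)}\to\exp\big(-\mathfrak L^\circ(1-e^{-F})\big).
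\]
Thus $\Xi_N^\circ$ converges to the Poisson process with intensity $\mathfrak L^\circ$. Since the means converge too, the masses of compact sets are uniformly integrable.

\subsection*{The gaps}
It follows that $\Xi_N$ is tight. Let $\Xi$ be a limit point. By Proposition \ref{pairs} it is a point process. Its projection is dominated by the Poisson process just found, so no two of its points have the same coordinate $z$.

Let $F(z,\alpha,\beta)$ and $f(z)$ have disjoint supports in $z$. Let $\psi_1$ be a cutoff supported in $[1/2,2]$ and equal to one near $1$. Put
\[
\Psi=\exp\Big(-\frac12\sum_{j\ne k}F\big(\lambda_j,\alpha_j,\pi N^{3/2}\rho(\lambda_j)|\lambda_j-\lambda_k|^2\big)\,\psi_1(O_k/O_j)\Big).
\]
By Proposition \ref{pairs}, $\Psi=e^{-\Xi_N(F)}$ with probability tending to one. After multiplication by a cutoff in $\lambda_i$ equal to one on the support of $f$, this function is $d$-admissible for a fixed $d>0$.

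Take $f,\phi$ with values in $[0,1]$. Apply \eqref{stein12} with the weight $f(z)\phi(\alpha)$, and multiply it by $N$. By Proposition \ref{influence}(B) its right side tends to zero. Combining this with \eqref{flux}, along the chosen subsequence we get
\[
\frac12\,\E\sum_jf(\lambda_j)\phi(\alpha_j)e^{i\vartheta\cdot\mathbf s(\lambda_j)}\Psi\to\widehat\Gamma(\vartheta)\,\mathfrak L^\circ(f\phi)\,\E\,e^{-\Xi(F)} .
\]
For a paired eigenvalue $\beta/\alpha=(1+o(1))s_2/s_1$. Under $\Gamma$ the ratio $y=s_2/s_1$ has density $3y^2/(1+y)^4$. The substitution $\beta=\alpha y$ turns the product of this density and $\mathfrak L^\circ$ into $\mathfrak L$. By L\'evy's continuity theorem and uniform integrability, therefore,
\begin{equation}\label{mecke}
\E\big[\Xi(F_1)e^{-\Xi(F)}\big]=\mathfrak L(F_1)\,\E\,e^{-\Xi(F)}
\end{equation}
whenever $F_1\in C_c(\Lambda\times(0,\infty)^2)$ and $F$ have disjoint supports in $z$.

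Taking $F=0$ shows that $\Xi$ has intensity $\mathfrak L$. By \eqref{mecke}, for almost every point $(z,\alpha,\beta)$ the reduced Palm version of $\Xi$ at that point has the law of $\Xi$ outside every neighbourhood of $z$. Almost surely neither process has a point with coordinate $z$, so the two laws coincide. By Mecke's characterization \cite[Theorem 4.1]{LP}, $\Xi$ is Poisson. This proves (A).

\subsection*{The extreme values}
The inequalities $O_i>xN^{3/2}$ and $\Delta_i<xN^{-3/4}$ mean $\alpha_i<D(\lambda_i)/x$ and $\beta_i<\pi\rho(\lambda_i)x^2$. By Proposition \ref{tight}, the expected number of such $\lambda_i\in E$ with marks outside a large compact subset of $(0,\infty)^2$ is arbitrarily small in the limit. The measure $\mathfrak L$ is symmetric in $\alpha$ and $\beta$, and $\mathfrak L^\circ$ gives both of its marginals. So (B) follows from (A).

For (C) we must show that the complement of a large compact subset of $\Lambda$ is unlikely to contain such an eigenvalue. By Proposition \ref{apriori}, their expected number in any set $E$ is at most $C_xt^{-2}n_E/N$. If $\chi$ is Gaussian, use this with $A=\Omega$ and $t=1$. It suffices because $\Lambda$ carries the whole limiting measure when $|\partial\Lambda|=0$.

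If $\Omega=0$, then $\eps_\Omega=1-|z|^2$. By the local circular law at the edge and the bound on the spectral radius in \cite{AEK}, with probability $1-O(1/N)$ at most $CNt^3$ eigenvalues have modulus larger than $1-t^3$. After averaging over $A$, this region therefore contributes $O(t)$. The annulus $1-\delta\le|z|\le1-t^3$ lies in $\B$, and $\rho,D$ are bounded there. By Proposition \ref{tight} with $y=0$, it contributes $O(\delta)+o(1)$. Finally,
\[
\int_{|z|<1}D_*^2\rho_*\,d^2z=\frac13,\qquad \pi^2\int_{|z|<1}\rho_*^3\,d^2z=1,
\]
which gives \eqref{iidlaws}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{locallaw}}\label{AppLaw}

We use the method of characteristics, as in \cite{vSW}. Let $W_s$ be a matrix Brownian motion started at $M$, with entries of variance $s/N$. For $0\le s\le t$ put
\[
\eta(s)=\theta-sm,\qquad \G_s=\G_{W_s}(\eta(s)),\qquad m_s=\frac{\Tr\G_s}{2iN},\qquad g_s=x^*\G_sx .
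\]
Let $\mathcal H$ be the Hermitian block matrix associated with $W_s$. The two diagonal blocks of $\G_s$ have equal traces, so It\^o's formula gives
\[
d\G_s=-\G_s\,d\mathcal H\,\G_s+i(m_s-m)\G_s^2\,ds .
\]
Stop the process when $|m_s-m|$ reaches $N^\ka/(N\eta(s))$ or $|g_s|$ reaches $2/\theta$. Until then $m_s\le(1+N^{-\ka})m$. Note that $\theta/\eta\le N$, since $m\le1/\theta$.

We use $\G\G^*=\operatorname{Im}\G/\eta$. The martingale part of $m_s$ has quadratic variation at most
\[
C\int_0^s\frac{m\,du}{N^2\eta(u)^3}\le\frac C{(N\eta(s))^2}.
\]
By the exponential martingale inequality on dyadic ranges of $\eta(s)$, it is overwhelmingly at most $N^{\ka/2}/(N\eta(s))$ for all $s$. The drift of $m_s$ is at most $|m_s-m|\,m_s/\eta(s)$, and the exponential of the integral of $m_s/\eta(s)$ over $[u,s]$ is at most $2\eta(u)/\eta(s)$. Gronwall's inequality gives
\[
|m_s-m|\le\frac{CN^{\ka/2}\log N}{N\eta(s)} .
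\]
In the same way, the integrated drift of $g_s$ is at most $2N^\ka/(\theta N\eta m)$, and its quadratic variation is at most $C/(\theta^2N\eta m)$. So overwhelmingly
\[
|g_s-g_0|\le\frac{CN^{\ka/2}}{\theta\sqrt{N\eta m}}=o(1/\theta).
\]
Since $|g_0|\le1/\theta$, the process is not stopped before time $t$. Polarization completes the proof.

\section{Proof of Proposition \ref{reduction}}\label{AppRed}

Following \cite{EPRSY}, we run the heat flow backwards. Let $\mathcal A=\partial_x\partial_{\bar x}$, fix an integer $n$ with $t^n\le N^{-3}$, and put
\[
q_t=\sum_{k<n}\frac{(-t\mathcal A)^k}{k!}\,q .
\]
Differentiation in $t$ shows that $\|e^{t\mathcal A}q_t-q\|_{L^1}\le Ct^n$. The function $q_t$ has mass one, and the same first and second moments as a complex Gaussian variable of variance $1-t$. By \eqref{smooth}, $|q_t-q|\le Ct(1+|x|)^Cq$. So $q_t$ is negative only where $|x|\ge ct^{-1/C}$, and each moment of its negative part is negligible.

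Let $\sqrt N(A-\Omega)$ have independent entries with density proportional to $\max(q_t,0)$. Summing over the $N^2$ entries gives the total variation bound. The entries have uniformly bounded moments and negligible mean, so $\|A\|\le C$ with probability tending to one.

Put $F(z,x)=\langle\log((A-z)^*(A-z)+x)\rangle$ for bounded $z$ and $N^{-\ka}\le x\le1$. Define $F^G$ in the same way, with Gaussian entries of variance $(1-t)/N$ in $A-\Omega$. The derivatives of orders one to three with respect to an entry of $A$ are $\lesssim1/N$. Lindeberg's replacement and the Efron--Stein inequality give
\[
\E F-\E F^G\lesssim N^{-1/2},\qquad \operatorname{Var}F+\operatorname{Var}F^G\lesssim N^{-1}.
\]
For $x=\eta^2$ define $\theta,m$ as in Proposition \ref{locallaw}, with $M=\Omega-z$ and with $1-t$ in place of $t$. Put
\[
\bar F=\langle\log(M^*M+\theta^2)\rangle-(1-t)m^2 .
\]
Then $\partial_\eta\bar F=2m$, and $F^G-\bar F=O(N^{-2})$ overwhelmingly at $\eta=N$. Integrating the first bound of Proposition \ref{locallaw} over $\eta$ gives $\E F^G=\bar F+O(N^{-1/3})$. All these functions have Lipschitz constants $\lesssim1$ in $(z,x)$. By Chebyshev's inequality on a net of mesh $N^{-1/10}$, with probability tending to one,
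\[
\sup|F-\bar F|\lesssim N^{-1/10}.
\]

Suppose that $\eps_\Omega(z)\ge t^3/2$. The derivative $\partial_x\bar F=m/\eta$ is decreasing, and equals $1/t$ exactly when $\theta=m$, that is, when $\theta^2=\eps_\Omega$. So $\bar F-x/t$ attains its maximum at $x=t^2\eps_\Omega$, and the maximum is $U_\Omega$. Since $\partial_x^2F\le-c$, we conclude that
\[
\eps-t^2\eps_\Omega\lesssim N^{-1/20},\qquad U-U_\Omega\lesssim N^{-1/10}.
\]
In particular $z\in\B$, because $t^5/2\gg N^{-\ka}$. The third derivatives of $U$ and $U_\Omega$ are $\lesssim1$. Second differences with step $N^{-1/30}$ therefore give $\rho-\rho_\Omega\lesssim N^{-1/30}$ wherever $\eps_\Omega\ge t^3$. The estimate for $D=\eps/(\pi t^2\rho)$ follows.

\end{document}
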